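\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\HN}{\mathcal H^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\title[A short proof of boundedness in Orlicz spaces]{A short proof of the boundedness of solutions to Dirichlet, Neumann and Robin problems in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barletta, Cianchi and Marino proved the global boundedness of weak solutions to Dirichlet, Neumann and Robin problems for divergence form equations with Orlicz ellipticity and lower-order terms of critical growth. We give a short proof of their three theorems. It rests on the coarea formula, the isoperimetric inequality and, for Robin problems, the trace inequality in $W^{1,1}$. No Orlicz--Sobolev embedding is quoted, and neither an iteration scheme nor a differential inequality is needed.
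\end{abstract}

\maketitle

\section{Introduction}

This note deals with the equation
\begin{equation}\label{eq}
-\dv\big(\mathcal A(x,u,\nabla u)\big)=\mathcal B(x,u,\nabla u)\quad\text{in }\Om,
\end{equation}
in an open set $\Om\subset\R^n$, $n\ge2$, of finite measure, and with the question of whether its weak solutions belong to $L^\infty(\Om)$. For nonlinearities of power type and Dirichlet conditions the answer is classical \cite{LU}. Boundary terms of critical growth are treated, for instance, in \cite{MW,HKWZ}.

We work in the setting of Barletta, Cianchi and Marino \cite{BCM}, where powers give way to an arbitrary finite-valued Young function $A$. The Carath\'eodory functions $\mathcal A$ and $\mathcal B$ satisfy
\begin{align}
\mathcal A(x,t,\xi)\cdot\xi&\ge A(|\xi|)-B(|t|),\label{hpA}\\
\sgn(t)\,\mathcal B(x,t,\xi)&\le f(x)+C(|t|)+D(|t|)E(|\xi|)\label{hpB}
\end{align}
for a.e.\ $x\in\Om$ and all $(t,\xi)\in\R\times\R^n$. Equation \eqref{eq} is coupled with a Dirichlet condition, a homogeneous Neumann condition, or the Robin condition $\mathcal A(x,u,\nabla u)\cdot\nu=\mathcal C(x,u)$. In the last case $\nu$ is the outer normal and $\mathcal C$ is a Carath\'eodory function such that
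\begin{equation}\label{hpC}
\sgn(t)\,\mathcal C(x,t)\le g(x)+F(|t|)
\end{equation}
for $\HN$-a.e.\ $x\in\partial\Om$ and all $t\in\R$. The functions $B,C,D,E,F:[0,\infty)\to[0,\infty)$ are increasing, and $f\ge0$ and $g$ lie in weak Orlicz spaces.

The three theorems of \cite{BCM} assert that solutions are bounded even when the lower-order terms have the critical growth prescribed by the sharp Sobolev conjugates of $A$. No $\Delta_2$-condition is imposed, and the domain may be irregular. Our purpose is to reprove these theorems by elementary means. The integrability conditions that we require of $f$ and $g$ are implied by those of \cite{BCM}. One point in the definition of solution to the Dirichlet problem has to be made precise, and this is done in Remark \ref{rem:dir}.

Global boundedness under Orlicz growth was first studied by Talenti \cite{Ta79,Ta90}, and the sharp growth in $u$ was found by Cianchi \cite{Ci97}. Among later contributions, De Giorgi's iteration is combined with sharp Sobolev conjugates in \cite{CS}, for local minimizers, and in \cite{MBO}, for Musielak--Orlicz equations in Lipschitz domains. Both papers impose doubling conditions, and neither covers the theorems of \cite{BCM}, of which we know no other proof.

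The proof in \cite{BCM} calls upon optimal embeddings into Orlicz and Orlicz--Lorentz spaces, a Young type inequality adapted to the latter \cite{Ci97,Ci04}, the optimal Orlicz trace embedding \cite{Ci10}, and a new trace inequality in Lorentz $\Lambda$-spaces. It ends with the analysis of a differential inequality, in which the levels of $u$ are sorted according to the term that prevails. Two observations allow us to dispense with all of this.

First, the terms containing $f$, $g$ and $F$ can be written as integrals over the levels of $|u|$. At each level, the integrand is bounded by the perimeter of the level set times an explicit weight. The coarea formula and the ordinary Young inequality then dispose of all three terms.

Second, it is enough to look at the levels between $t$ and $2t$ for one large $t$. There the critical term can be replaced by a constant, so there is no differential inequality to solve. If $u$ were unbounded, the isoperimetric inequality would bound the width $t$ of this range by a weighted integral of $|\nabla u|$, see \eqref{slab}, while the equation would force that integral to be $o(t)$. Inequality \eqref{slab} also yields, in a few lines, the only estimate of Sobolev type that we need.

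Several ingredients are borrowed. The test function and the pointwise treatment of $B,C,D,E$ are those of \cite{BCM}. Coupling the coarea formula with isoperimetric inequalities is Maz'ya's idea \cite{Ma}, and its use together with Jensen's inequality comes from \cite{Ta79,Ta90,Ci97,BCM}. Lemma \ref{lem:sob} is a form of Cianchi's Sobolev inequality \cite{Ci96,Ci97}. We derive it from a weak type estimate by Maz'ya's truncation argument, a route followed for sharp Orlicz inequalities in \cite{He,CD}. Keeping the levels in a range $[t,2t]$ is customary in De Giorgi's method; see \cite{HKWZ} for critical growth.

\section{Orlicz--Sobolev spaces}

We collect here the notation and the background facts to be used. For $\alpha>1$ we write $\alpha'=\alpha/(\alpha-1)$.

\subsection{Young functions}
By a Young function we mean a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$ that is not constant in $(0,\infty)$. The quotient $A(t)/t$ is then non-decreasing. Set
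\[
\widetilde A(s)=\sup_{t\ge0}\,(st-A(t)),\qquad A^{-1}(s)=\sup\{t\ge0:A(t)\le s\}.
\]
We have $A(A^{-1}(s))\le s$. The function $A^{-1}$ is concave, so it is subadditive and $sA^{-1}(1/s)$ is non-decreasing. The definition of $\widetilde A$ gives, for finite-valued $A$,
\begin{equation}\label{young}
st\le\eps A(t)+\widetilde A(s/\eps)\quad(0<\eps\le1),\qquad\quad \widetilde A\big(A(t)/t\big)\le A(t).
\end{equation}
One writes $A\in\nabla_2$ near infinity if $A(2t)\ge\gamma A(t)$ for some $\gamma>2$ and all $t\ge t_*$. In this case, for every $\eps>0$ there is a constant $c_\eps$ such that
\begin{equation}\label{young2}
st\le\eps A(t)+c_\eps\big(\widetilde A(s)+1\big)\quad\text{for }s,t\ge0.
\end{equation}
Indeed, if $L=2^j$ and $(2/\gamma)^j\le\eps$, then $LA(t/L)\le\eps A(t)+LA(t_*)$, and $st\le LA(t/L)+L\widetilde A(s)$.

\subsection{Weak Orlicz spaces and Orlicz--Sobolev classes}
For a measurable function $v$ on a measure space $(\mathcal R,m)$, let $v^*(r)=\inf\{t\ge0:m(\{|v|>t\})\le r\}$ be its decreasing rearrangement. Given a Young function $M$, the space $L^{M,\infty}(\mathcal R)$ is defined by the finiteness of
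\[
\|v\|_{M,\infty}=\sup_{s>0}\frac1{sM^{-1}(1/s)}\int_0^sv^*(r)\,dr .
\]
Thus, for every set $G$ of finite positive measure,
\begin{equation}\label{weak}
\int_G|v|\,dm\le\|v\|_{M,\infty}\,m(G)\,M^{-1}\big(1/m(G)\big).
\end{equation}
The class $V^1K^A(\Om)$ consists of the weakly differentiable functions $u$ with $\int_\Om A(|\nabla u|)\,dx<\infty$. Those whose extension by zero is weakly differentiable in $\R^n$ form the class $V_0^1K^A(\Om)$. If $u\in V^1K^A(\Om)$ and $t>0$, then
\begin{equation}\label{phi}
\phi_t=\sgn(u)(|u|-t)_+
\end{equation}
belongs to $V^1K^A(\Om)$, and $\nabla\phi_t=\chi_{\{|u|>t\}}\nabla u$. Also, $\nabla u=0$ a.e.\ on each set $\{|u|=t\}$.

\subsection{Sobolev conjugates}\label{sec:conj}
Let $\alpha\ge n$, and let $A$ be a finite-valued Young function such that
\begin{equation}\label{div}
\int^\infty\Big(\frac\tau{A(\tau)}\Big)^{\frac1{\alpha-1}}d\tau=\infty .
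\end{equation}
Following \cite{Ci97,Ci10}, define
\begin{equation}\label{conj}
H_\alpha(r)=\bigg(\int_0^r\Big(\frac\tau{A(\tau)}\Big)^{\frac1{\alpha-1}}d\tau\bigg)^{\frac1{\alpha'}},\qquad A_\alpha=A\circ H_\alpha^{-1},\qquad A_T(t)=\int_0^t\frac{A(H_n^{-1}(\tau))}{H_n^{-1}(\tau)}\,d\tau,
\end{equation}
where $A_T$ is used only when $\alpha=n$. If the first integral diverges at $0$, then $A$ is replaced in \eqref{conj} by a Young function that agrees with it near infinity and makes the integral converge, such as $\max\{A(t),ct\}$ with a small $c>0$. We call this the \emph{modified} function $A$.

Since $\tau/A(\tau)$ is non-increasing, $H_\alpha$ is a concave increasing bijection of $[0,\infty)$, the functions $A_\alpha$ and $A_T$ are convex, and the modified $A$ satisfies
\begin{equation}\label{HA}
r\le H_\alpha(r)\,A(r)^{1/\alpha}\quad\text{for }r\ge0 .
\end{equation}

We denote by $\mathcal G_\alpha$ the set of Borel functions $\Gamma:(0,\infty)\to[0,\infty]$ such that
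\begin{equation}\label{G}
\int_0A^{-1}\Big(\frac1s\int_0^s\Gamma(r)\,dr\Big)\frac{ds}{s^{1/\alpha'}}<\infty .
\end{equation}
It contains the non-negative constants and, by the concavity of $A^{-1}$, it is closed under sums and positive multiples. The modification of $A$ changes $A$, $\widetilde A$ and $A^{-1}$ by bounded amounts. Hence it has no effect on $\mathcal G_\alpha$, on $V^1K^A(\Om)$, or on the $\nabla_2$-condition near infinity.

\subsection{Isoperimetric and trace inequalities}
The following classical facts can be found in \cite[Chapters 5 and 9]{Ma} and \cite[Chapter 5]{Z}. Let $\partial^MG$ be the essential boundary of a measurable set $G$. If $v$ is weakly differentiable in an open set $U$ and $\psi\ge0$ is a Borel function, the coarea formula reads
\[
\int_U\psi(v)|\nabla v|\,dx=\int_\R\psi(\tau)\,\HN\big(\partial^M\{v>\tau\}\cap U\big)\,d\tau .
\]
Sets $G\subset\R^n$ of finite measure obey the isoperimetric inequality $|G|^{1/n'}\le\kappa\,\HN(\partial^MG)$. A bounded open set $\Om$ belongs to the Maz'ya class $\mathcal J_{1/\alpha'}$ if, for some $\kappa$,
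\[
\min\{|G|,|\Om\setminus G|\}^{1/\alpha'}\le\kappa\,\HN(\partial^MG\cap\Om)\quad\text{for every measurable }G\subset\Om .
\]
It is called \emph{admissible} if $\HN(\partial\Om)<\infty$, $\HN(\partial\Om\setminus\partial^M\Om)=0$ and, for some $\kappa$ and every measurable $G\subset\Om$,
\[
\min\{\HN(\partial^MG\cap\partial\Om),\HN(\partial\Om\setminus\partial^MG)\}\le\kappa\,\HN(\partial^MG\cap\Om).
\]
An admissible domain belongs to $\mathcal J_{1/n'}$, whence $V^1K^A(\Om)\subset W^{1,1}(\Om)$. Every $v\in W^{1,1}(\Om)$ then has a trace on $\partial\Om$, still denoted by $v$. Taking traces commutes with composition with Lipschitz functions, and, for some $\kappa$,
\begin{equation}\label{trace}
\int_{\partial\Om}|v|\,d\HN\le\kappa\int_\Om|\nabla v|\,dx\quad\text{if }|\{v\ne0\}|\le|\Om|/2 .
\end{equation}

\section{Main results}

The three statements below correspond to \cite[Theorems 3.1, 3.5 and 3.8]{BCM}. They share the following hypotheses, which depend on an exponent $\alpha\ge n$. Conditions \eqref{hpA}, \eqref{hpB} and \eqref{div} hold, $Y=A\circ E^{-1}$ is a Young function, and there are $\sigma>0$, $k>1$ and $t_0>0$ such that
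\begin{equation}\label{BCD}
B(t)\le A_\alpha(\sigma t),\qquad C(t)\le\frac{A_\alpha(\sigma t)}t,\qquad D(t)\le\frac{\widetilde Y^{-1}(A_\alpha(\sigma t))}{kt}\qquad\text{for }t>t_0 .
\end{equation}
Moreover, $f\in L^{M,\infty}(\Om)$ for a Young function $M$ such that
\begin{equation}\label{M}
\int_0A^{-1}\bigg(\frac1s\int_0^s\widetilde A\big(\lambda r^{1/\alpha}M^{-1}(1/r)\big)\,dr\bigg)\frac{ds}{s^{1/\alpha'}}<\infty\quad\text{for every }\lambda>0 .
\end{equation}
We refer to this set of hypotheses as $(\mathrm H_\alpha)$. In \cite{BCM} the term $\int_s^\infty\widetilde A(\lambda r^{-1/\alpha'}sM^{-1}(1/s))\,dr$ is added to the inner integral in \eqref{M}, so the condition assumed there implies ours.

For $u,\phi\in V^1K^A(\Om)$ we set
\[
\mathcal L(u,\phi)=\int_\Om\big(\mathcal A(x,u,\nabla u)\cdot\nabla\phi-\mathcal B(x,u,\nabla u)\,\phi\big)\,dx .
\]
The existence of the integrals involved is part of each definition of weak solution.

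\subsection{Dirichlet problems}
Let $u_0\in V^1K^A(\Om)\cap L^\infty(\Om)$. A weak solution to \eqref{eq} with $u=u_0$ on $\partial\Om$ is a function $u\in V^1K^A(\Om)$ such that $u-u_0\in V^1_0K^A(\Om)$ and $\mathcal L(u,\phi)=0$ for every $\phi\in V_0^1K^A(\Om)$. Here, as in \cite{BCM}, the boundary condition is used only through the property
\begin{equation}\label{bc}
\phi_t\in V_0^1K^A(\Om)\quad\text{for all large }t,
\end{equation}
with $\phi_t$ as in \eqref{phi}. We include \eqref{bc} in the meaning of the boundary condition, for the reason given in Remark \ref{rem:dir}.

\begin{theorem}\label{thm:dir}
Let $|\Om|<\infty$, and assume $(\mathrm H_n)$. Then every weak solution to the Dirichlet problem belongs to $L^\infty(\Om)$.
\end{theorem}

\begin{remark}\label{rem:dir}
In \cite{BCM}, property \eqref{bc} is taken to follow from the other requirements. It does follow, in any open set of finite measure, in each of the two usual situations.
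\begin{itemize}
\item[(i)] $u-u_0\in W_0^{1,1}(\Om)$. For $t>\|u_0\|_\infty$ we have $|\phi_t|\le|u-u_0|$, and hence $\phi_t\in W^{1,1}_0(\Om)$.
\item[(ii)] $u_0$ has a weakly differentiable extension to $\R^n$, as is the case if $u_0=0$ or if $\Om$ is a bounded Lipschitz domain. After truncation the extension is bounded by $\|u_0\|_\infty$. Adding to it the extension of $u-u_0$ by zero, we get a weakly differentiable extension of $u$ that is bounded by $\|u_0\|_\infty$ outside $\Om$, and \eqref{bc} follows.
\end{itemize}
In general, however, extension by zero may overlook a part of $\partial\Om$, and without \eqref{bc} the theorem would be false. Let $n=2$, $z(x)=\log\log(e/|x|)$ and $\Om=\{0<|x|<1:z(x)\notin\mathbb Z\}$. Let $u$ be the integer part of $z$, and let $A(t)=t^p$ with $1<p<2$. Then $u_0=u-z$ is bounded and $u-u_0=z\in V_0^1K^A(\Om)$. Since $\nabla u=0$ in $\Om$, the unbounded function $u$ satisfies the weak form of the $p$-Laplace equation. On the other hand, every bounded $u$ satisfies \eqref{bc}, so this requirement excludes no case in which the conclusion is true.
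\end{remark}

\subsection{Neumann problems}
A weak solution to \eqref{eq} with $\mathcal A(x,u,\nabla u)\cdot\nu=0$ on $\partial\Om$ is a function $u\in V^1K^A(\Om)$ such that $\mathcal L(u,\phi)=0$ for every $\phi\in V^1K^A(\Om)$.

\begin{theorem}\label{thm:neu}
Let $\Om\in\mathcal J_{1/\alpha'}$ for some $\alpha\ge n$, and assume $(\mathrm H_\alpha)$. Then every weak solution to the Neumann problem belongs to $L^\infty(\Om)$.
\end{theorem}

\subsection{Robin problems}
Let $\Om$ be admissible. A weak solution to \eqref{eq} with $\mathcal A(x,u,\nabla u)\cdot\nu=\mathcal C(x,u)$ on $\partial\Om$ is a function $u\in V^1K^A(\Om)$ such that
\begin{equation}\label{robin}
\mathcal L(u,\phi)=\int_{\partial\Om}\mathcal C(x,u)\,\phi\,d\HN\quad\text{for every }\phi\in V^1K^A(\Om).
\end{equation}
Concerning the functions in \eqref{hpC}, we assume that
\begin{equation}\label{F}
F(t)\le\frac{A_T(\sigma t)}t\quad\text{for }t>t_0,
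\end{equation}
and that $g\in L^{N,\infty}(\partial\Om)$ for a Young function $N$ such that
\begin{equation}\label{N}
\int_0A^{-1}\bigg(\frac1s\int_0^s\widetilde A\big(N^{-1}(r^{-1/n'})\big)\,dr\bigg)\frac{ds}{s^{1/n'}}<\infty .
\end{equation}

\begin{theorem}\label{thm:rob}
Let $\Om$ be admissible and let $A\in\nabla_2$ near infinity. Assume $(\mathrm H_n)$, \eqref{hpC}, \eqref{F} and \eqref{N}. Then every weak solution to the Robin problem belongs to $L^\infty(\Om)$.
\end{theorem}

\begin{remark}
The condition on $N$ in \cite{BCM} is
\[
\int_0A^{-1}\bigg(\frac1{s^{n'}}\int_0^s\widetilde A\Big(\frac1r\int_0^rN^{-1}(1/\tau)\,d\tau\Big)r^{\frac1{n-1}}\,dr\bigg)\frac{ds}{s^{\frac{n-2}{n-1}}}<\infty .
\]
It implies \eqref{N}: the innermost mean is at least $N^{-1}(1/r)$, and one takes $r^{n'}$ and $s^{n'}$ as new variables.
\end{remark}

\begin{example}
Let $A(t)=t^p$ with $1<p<n$. Then $A_\alpha$ and $A_T$ are multiples of $t^{\alpha p/(\alpha-p)}$ and $t^{(n-1)p/(n-p)}$. For $M(t)=t^q$, condition \eqref{M} means that $q>\alpha/p$. For $N(t)=t^q$, condition \eqref{N} means that $q>(n-1)/(p-1)$. Logarithmic perturbations are worked out in \cite[Section 3]{BCM}.
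\end{example}

\section{Proofs of Theorems \ref{thm:dir} and \ref{thm:neu}}\label{sec:proof}

We start with three lemmas in which the equation plays no role. In them, $A$ satisfies \eqref{div} and has been modified as in Subsection \ref{sec:conj}, and $u\in V^1K^A(\Om)$ is an \emph{unbounded} function. We assume that either
\[
\text{(a)}\ \ \Om\in\mathcal J_{1/\alpha'},\qquad\text{or}\qquad\text{(b)}\ \ |\Om|<\infty,\ \alpha=n\ \text{ and \eqref{bc} holds.}
\]
For $t>0$ set
\[
\Om_t=\{|u|>t\},\qquad S_t=\{t<|u|\le2t\},\qquad\mu(t)=|\Om_t|,\qquad J(t)=\int_{\Om_t}A(|\nabla u|)\,dx .
\]
Then $\mu$ is positive and right-continuous, and $\mu(t)$ and $J(t)$ tend to $0$ as $t\to\infty$. We also set
\[
\rho(x)=\mu(|u(x)|),\qquad\Om_t'=\{x\in\Om_t:\nabla u(x)\ne0\}.
\]
Let $P(\tau)$ stand for $\HN(\partial^M\Om_\tau\cap\Om)$ in case (a), and for $\HN(\partial^M\Om_\tau)$ in case (b). The isoperimetric inequality and the coarea formula give a constant $K$ such that, for all large $t$ and all Borel functions $\psi\ge0$,
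\begin{equation}\label{iso}
\mu(t)^{1/\alpha'}\le KP(t),\qquad\int_t^\infty\psi(\tau)P(\tau)\,d\tau=\int_{\Om_t'}\psi(|u|)|\nabla u|\,dx .
\end{equation}
In case (b) the coarea formula is applied in $\R^n$, to the extension of $|\phi_t|$ by zero. The choice $\psi=\mu^{-1/\alpha'}\chi_{(t,2t]}$ yields the inequality on which the proof turns:
\begin{equation}\label{slab}
t\le K\int_{S_t}\rho^{-1/\alpha'}|\nabla u|\,dx\quad\text{for large }t .
\end{equation}

\begin{lemma}\label{lem:rho}
For every $t>0$, every Borel function $\psi\ge0$ and every measurable set $G\subset\Om_t'$,
\[
\int_{\Om_t'}\psi(\rho)\,dx\le\int_0^{\mu(t)}\psi(r)\,dr\qquad\text{and}\qquad\int_G\rho^{-1/\alpha'}dx\le\alpha|G|^{1/\alpha}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the countable set of discontinuities of $\mu$. Then $\nabla u=0$ a.e.\ in $\{|u|\in Z\}$, and $\mu(u^*(r))=r$ whenever $0<r<\mu(t)$ and $u^*(r)\notin Z$. The first inequality follows, since $|u|$ on $\Om_t$ and $u^*$ on $(0,\mu(t))$ are equimeasurable. For the second, apply the first to $\psi(r)=(r^{-1/\alpha'}-|G|^{-1/\alpha'})_+$, whose integral over $(0,\infty)$ is $(\alpha-1)|G|^{1/\alpha}$.
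\end{proof}

\begin{lemma}\label{lem:sob}
Let $\lambda>0$. For all large $t$,
\begin{align}
\mu(2t)\,A_\alpha(\lambda t)&\le\int_{S_t}A(|\nabla u|)\,dx,\label{sob1}\\
\int_{\Om_t}A_\alpha(\lambda|u|)\,dx&\le\mu(t)\,A_\alpha(2\lambda t)+\tfrac12J(t).\label{sob2}
\end{align}
In particular, $\mu(t)A_\alpha(\lambda t)\to0$ as $t\to\infty$, for every $\lambda>0$.
\end{lemma}

\begin{proof}
Let $I$ be the right-hand side of \eqref{sob1}, and let $R=H_\alpha^{-1}(\lambda t)$. Suppose that \eqref{sob1} fails, that is, $I<\mu(2t)A(R)$. Put $G_\tau=\{x\in S_t:|\nabla u(x)|>\tau\}$. Since $A(\tau)/\tau$ is non-decreasing,
\[
\int_0^\infty|G_\tau|\,\frac{A(\tau)}\tau\,d\tau=\int_{S_t}\int_0^{|\nabla u|}\frac{A(\tau)}\tau\,d\tau\,dx\le I .
\]
Hence $\int_R^\infty|G_\tau|\,d\tau\le IR/A(R)$ and, by H\"older's inequality, $\int_0^R|G_\tau|^{1/\alpha}d\tau\le I^{1/\alpha}H_\alpha(R)$. In \eqref{slab} we use Lemma \ref{lem:rho} for $\tau<R$, and the bound $\rho\ge\mu(2t)$ on $S_t$ for $\tau>R$. This gives
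\[
\frac tK\le\int_0^\infty\int_{G_\tau}\rho^{-1/\alpha'}dx\,d\tau\le\alpha I^{1/\alpha}H_\alpha(R)+I^{1/\alpha}\Big(\frac I{\mu(2t)}\Big)^{1/\alpha'}\frac R{A(R)}\le(\alpha+1)I^{1/\alpha}H_\alpha(R),
\]
where the last step uses $I/\mu(2t)<A(R)$ and \eqref{HA}. As $H_\alpha(R)=\lambda t$ and $I\le J(t)$, we obtain $1\le K(\alpha+1)\lambda J(t)^{1/\alpha}$, which is false for large $t$. This proves \eqref{sob1}.

Now let $t_j=2^jt$. By the convexity of $A_\alpha$, and by \eqref{sob1} with $8\lambda$ in place of $\lambda$,
\[
\int_{\Om_{2t}}A_\alpha(\lambda|u|)\,dx\le\sum_{j\ge0}\mu(2t_j)A_\alpha(4\lambda t_j)\le\frac12\sum_{j\ge0}\int_{S_{t_j}}A(|\nabla u|)\,dx=\frac12J(t).
\]
The integral over $S_t$ is at most $\mu(t)A_\alpha(2\lambda t)$, and \eqref{sob2} follows.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\lambda>0$ and $\Gamma\in\mathcal G_\alpha$. Then the inequality
\begin{equation}\label{cacc}
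J(t)\le\int_{\Om_t}A_\alpha(\lambda|u|)\,dx+\int_0^{\mu(t)}\Gamma(r)\,dr
\end{equation}
cannot hold for all large $t$.
\end{lemma}

\begin{proof}
Suppose that it does. Fix a large $t$, and let $R=H_\alpha^{-1}(8\lambda t)$. By \eqref{cacc} and \eqref{sob2},
\begin{equation}\label{frozen}
J(\theta)\le2\mu(\theta)A_\alpha(2\lambda\theta)+2\int_0^{\mu(\theta)}\Gamma\,dr\le\mu(\theta)A(R)+2\int_0^{\mu(\theta)}\Gamma\,dr\quad\text{for }\theta\in[t,2t].
\end{equation}
For $s>0$ put $U_s=\{x\in S_t:\rho(x)\le s\}$. We claim that
\begin{equation}\label{mean}
\frac1s\int_{U_s}|\nabla u|\,dx\le R+2A^{-1}\Big(\frac1s\int_0^s\Gamma\,dr\Big).
\end{equation}
If $U_s$ is not empty, let $\theta$ be the least number in $[t,2t]$ with $\mu(\theta)\le s$. Then $|u|\ge\theta$ in $U_s$, and $\nabla u=0$ a.e.\ where $|u|=\theta$. Since $|\Om_\theta|\le s$ and $A(0)=0$, Jensen's inequality and \eqref{frozen} give
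\[
A\Big(\frac1s\int_{U_s}|\nabla u|\,dx\Big)\le A\Big(\frac1s\int_{\Om_\theta}|\nabla u|\,dx\Big)\le\frac{J(\theta)}s\le A(R)+\frac2s\int_0^s\Gamma\,dr .
\]
The subadditivity of $A^{-1}$ yields \eqref{mean}.

On $S_t$ we have $\rho\le\mu(t)$, and so $\rho^{-1/\alpha'}\le4\int_\rho^{2\mu(t)}s^{-1-1/\alpha'}ds$. Inserting this in \eqref{slab}, and using Fubini's theorem and \eqref{mean}, we find
\begin{align*}
\frac t{4K}&\le\int_0^{2\mu(t)}\Big(\frac1s\int_{U_s}|\nabla u|\,dx\Big)\frac{ds}{s^{1/\alpha'}}\\
&\le\alpha\,(2\mu(t))^{1/\alpha}R+2\int_0^{2\mu(t)}A^{-1}\Big(\frac1s\int_0^s\Gamma\,dr\Big)\frac{ds}{s^{1/\alpha'}} .
\end{align*}
The last integral tends to $0$ as $t\to\infty$, because $\Gamma\in\mathcal G_\alpha$. By \eqref{HA} and Lemma \ref{lem:sob},
\[
\mu(t)^{1/\alpha}R\le8\lambda t\,\big(\mu(t)A_\alpha(8\lambda t)\big)^{1/\alpha}=o(t).
\]
Thus $t=o(t)$, which is absurd.
\end{proof}

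\begin{proof}[Proofs of Theorems \ref{thm:dir} and \ref{thm:neu}]
Suppose that $u$ is an unbounded solution. We are in case (b) for Theorem \ref{thm:dir}, and in case (a) for Theorem \ref{thm:neu}. Let $t>t_0$ be large, and put $\eps=\frac13(1-\frac1k)$. By \eqref{BCD}, Young's inequality for $Y$, and the inequality $Y\circ E\le A$,
\[
|u|\,D(|u|)E(|\nabla u|)\le\tfrac1k\,E(|\nabla u|)\,\widetilde Y^{-1}\big(A_\alpha(\sigma|u|)\big)\le\tfrac1kA(|\nabla u|)+A_\alpha(\sigma|u|)\quad\text{in }\Om_t .
\]
Hence \eqref{hpA}, \eqref{hpB} and \eqref{BCD} imply that, a.e.\ in $\Om_t$,
\begin{equation}\label{point}
\mathcal A(x,u,\nabla u)\cdot\nabla\phi_t-\mathcal B(x,u,\nabla u)\phi_t\ge3\eps A(|\nabla u|)-3A_\alpha(\sigma|u|)-f\,(|u|-t)-c_0,
\end{equation}
with $c_0=0$. From now on $A$ denotes the modified function. As it differs from the original one by a bounded amount, \eqref{point} remains true with some constant $c_0\ge0$, and \eqref{M} and \eqref{N} are unaffected.

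To estimate the term containing $f$, we use in turn Fubini's theorem, \eqref{weak}, the two parts of \eqref{iso}, and finally \eqref{young} with Lemma \ref{lem:rho}:
\begin{align*}
\int_{\Om_t}f\,(|u|-t)\,dx&=\int_t^\infty\int_{\Om_\tau}f\,dx\,d\tau\le\|f\|_{M,\infty}\int_t^\infty\mu(\tau)M^{-1}(1/\mu(\tau))\,d\tau\\
&\le K\|f\|_{M,\infty}\int_t^\infty\mu(\tau)^{1/\alpha}M^{-1}(1/\mu(\tau))\,P(\tau)\,d\tau\\
&=K\|f\|_{M,\infty}\int_{\Om_t'}\rho^{1/\alpha}M^{-1}(1/\rho)\,|\nabla u|\,dx\\
&\le\eps J(t)+\int_0^{\mu(t)}\widetilde A\big(\lambda_0r^{1/\alpha}M^{-1}(1/r)\big)\,dr,
\end{align*}
where $\lambda_0=K\|f\|_{M,\infty}/\eps$. By \eqref{M}, the function $\Gamma_0(r)=c_0+\widetilde A(\lambda_0r^{1/\alpha}M^{-1}(1/r))$ belongs to $\mathcal G_\alpha$. Integrating \eqref{point} over $\Om_t$ gives, for all large $t$,
\begin{equation}\label{energy}
2\eps J(t)\le\mathcal L(u,\phi_t)+3\int_{\Om_t}A_\alpha(\sigma|u|)\,dx+\int_0^{\mu(t)}\Gamma_0(r)\,dr .
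\end{equation}
In both problems $\phi_t$ is a test function, so $\mathcal L(u,\phi_t)=0$. Since $cA_\alpha(s)\le A_\alpha(cs)$ for $c\ge1$, inequality \eqref{energy} yields \eqref{cacc} with $\lambda=3\sigma/(2\eps)$ and $\Gamma=\Gamma_0/(2\eps)$. This contradicts Lemma \ref{lem:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:rob}}

\begin{proof}[Proof of Theorem \ref{thm:rob}]
Suppose that $u$ is an unbounded solution. Since $\Om\in\mathcal J_{1/n'}$, we are in case (a) of Section \ref{sec:proof} with $\alpha=n$, and we keep the notation of that section. The derivation of \eqref{energy} did not use the equation, so \eqref{energy} still holds. It remains to bound $\mathcal L(u,\phi_t)$, which by \eqref{robin} is now a boundary integral.

Let $\Sigma_\tau=\{x\in\partial\Om:|u(x)|>\tau\}$. If $\tau$ is large and $\delta>0$, then \eqref{trace} applied to $\min\{(|u|-\tau)_+,\delta\}$, together with \eqref{iso}, gives
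\[
\delta\,\HN(\Sigma_{\tau+\delta})\le\kappa\int_\tau^{\tau+\delta}P(s)\,ds .
\]
Dividing by $\delta$, letting $\delta\to0$, and enlarging $K$ if necessary, we get
\begin{equation}\label{bdry}
\HN(\Sigma_\tau)\le KP(\tau)\quad\text{for a.e.\ large }\tau .
\end{equation}
Recall that $sN^{-1}(1/s)$ is non-decreasing and that $KP(\tau)\ge\mu(\tau)^{1/n'}$. Hence \eqref{weak} and \eqref{bdry} imply
\begin{equation}\label{g}
\int_{\Sigma_\tau}|g|\,d\HN\le\|g\|_{N,\infty}\,KP(\tau)\,N^{-1}\Big(\frac1{KP(\tau)}\Big)\le K\|g\|_{N,\infty}\,N^{-1}\big(\mu(\tau)^{-1/n'}\big)P(\tau).
\end{equation}
Next, let $b(\tau)=A(H_n^{-1}(\tau))/H_n^{-1}(\tau)$, so that $A_T'=b$ and, by \eqref{young}, $\widetilde A(b(\tau))\le A_n(\tau)$. For $s>t>t_0$, assumption \eqref{F} and the convexity of $A_T$ give
\begin{equation}\label{Fest}
F(s)(s-t)\le\Big(1-\frac ts\Big)A_T(\sigma s)\le A_T(\sigma s)-A_T(\sigma t)=\sigma\int_t^sb(\sigma\tau)\,d\tau .
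\end{equation}

We now combine \eqref{robin}, \eqref{hpC}, \eqref{Fest} and Fubini's theorem. Then we apply \eqref{bdry}, \eqref{g} and \eqref{iso}, and lastly \eqref{young2} and Lemma \ref{lem:rho}. For all large $t$,
\begin{align*}
\mathcal L(u,\phi_t)&\le\int_t^\infty\Big(\int_{\Sigma_\tau}|g|\,d\HN+\sigma\,b(\sigma\tau)\,\HN(\Sigma_\tau)\Big)d\tau\\
&\le K\int_{\Om_t'}\Big(\|g\|_{N,\infty}\,N^{-1}(\rho^{-1/n'})+\sigma\,b(\sigma|u|)\Big)|\nabla u|\,dx\\
&\le\eps J(t)+c\int_{\Om_t}A_n(\sigma|u|)\,dx+c\int_0^{\mu(t)}\Big(1+\widetilde A\big(N^{-1}(r^{-1/n'})\big)\Big)dr,
\end{align*}
with $c$ independent of $t$. By \eqref{N}, the last integrand belongs to $\mathcal G_n$. Inserting this bound in \eqref{energy} and absorbing the term $\eps J(t)$, we obtain \eqref{cacc} for all large $t$, with $\lambda=(3+c)\sigma/\eps$ and some $\Gamma\in\mathcal G_n$. This again contradicts Lemma \ref{lem:key}.
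\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM} G.~Barletta, A.~Cianchi and G.~Marino, \emph{Boundedness of solutions to Dirichlet, Neumann and Robin problems for elliptic equations in Orlicz spaces}, Calc. Var. Partial Differential Equations \textbf{62} (2023), doi:10.1007/s00526-022-02393-3. Numbering refers to arXiv:2207.07323.

\bibitem{Ci96} A.~Cianchi, \emph{A sharp embedding theorem for Orlicz--Sobolev spaces}, Indiana Univ. Math. J. \textbf{45} (1996), 39--65.

\bibitem{Ci97} A.~Cianchi, \emph{Boundedness of solutions to variational problems under general growth conditions}, Comm. Partial Differential Equations \textbf{22} (1997), 1629--1646.

\bibitem{Ci04} A.~Cianchi, \emph{Optimal Orlicz--Sobolev embeddings}, Rev. Mat. Iberoamericana \textbf{20} (2004), 427--474.

\bibitem{Ci10} A.~Cianchi, \emph{Orlicz--Sobolev boundary trace embeddings}, Math. Z. \textbf{266} (2010), 431--449.

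\bibitem{CD} A.~Cianchi and L.~Diening, \emph{Sobolev embeddings in Musielak--Orlicz spaces}, Adv. Math. \textbf{447} (2024), 109679.

\bibitem{CS} A.~Cianchi and M.~Sch\"affner, \emph{Local boundedness of minimizers under unbalanced Orlicz growth conditions}, J. Differential Equations \textbf{401} (2024), 58--92.

\bibitem{He} T.~Heikkinen, \emph{Sharp self-improving properties of generalized Orlicz--Poincar\'e inequalities in connected metric measure spaces}, Indiana Univ. Math. J. \textbf{59} (2010), 957--987.

\bibitem{HKWZ} K.~Ho, Y.-H.~Kim, P.~Winkert and C.~Zhang, \emph{The boundedness and H\"older continuity of weak solutions to elliptic equations involving variable exponents and critical growth}, J. Differential Equations \textbf{313} (2022), 503--532.

\bibitem{LU} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, New York, 1968.

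\bibitem{MW} G.~Marino and P.~Winkert, \emph{Moser iteration applied to elliptic equations with critical growth on the boundary}, Nonlinear Anal. \textbf{180} (2019), 154--169.

\bibitem{Ma} V.~Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{MBO} H.~Missaoui, A.~Bahrouni and H.~Ounaies, \emph{A class of De Giorgi type and H\"older continuity for some problems in Musielak--Orlicz--Sobolev spaces}, arXiv:2509.16392.

\bibitem{Ta79} G.~Talenti, \emph{Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces}, Ann. Mat. Pura Appl. \textbf{120} (1979), 159--184.

\bibitem{Ta90} G.~Talenti, \emph{Boundedness of minimizers}, Hokkaido Math. J. \textbf{19} (1990), 259--279.

\bibitem{Z} W.~P.~Ziemer, \emph{Weakly differentiable functions}, Springer, New York, 1989.

\end{thebibliography}

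\end{document}
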